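\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\oh}{\mathfrak{o}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Pf}{\mathfrak{P}}
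\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ov}{\overline}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\bfseries The discrete extensions of the Siegel\\[0.5ex] and Hermitian modular groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent\textbf{Abstract.}
For $n\geq 2$ we list all discrete subgroups of $\SU(n,n;\C)$ which contain the Siegel modular group $\Sp(n;\Z)$. They are the groups between the Hermitian modular group $\Gamma_n(\Oh)$ over a discrete subring $\Oh$ of $\C$ and its normalizer, and the factor group of these two is $\Ccal_n\times\Pic(\Oh)[n]$. Thus the extended Hermitian modular groups of Krieg, Raum and Wernz are precisely the maximal discrete extensions of the Siegel modular group. We also determine the maximal discrete extensions in $\SL_{2n}(\C)$, where no Hermitian form is prescribed. Both classifications are proved over arbitrary number fields.

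\section{Introduction}

The Siegel modular group $\Sp(n;\Z)$ has no proper discrete extension in $\Sp(n;\R)$ (cf.~\cite{Ra}). Braun's Hermitian modular group $\Gamma_n(\Oh_K)$ over an imaginary-quadratic field $K$ (cf.~\cite{Br}) behaves differently. Krieg, Raum and Wernz \cite[Theorem~1]{KRW} proved that its discrete extensions in $\SU(n,n;\C)$ all lie in its normalizer, the extended Hermitian modular group $\Delta^*_{n,K}$. For discriminants $d_K\neq-3,-4$ they identified the factor group with the product of a cyclic group of order $n$ and the $n$-torsion of the class group. Later Krieg and Schaps \cite{KS} treated the discriminant kernels in $\SO^+(2,m)$ of even lattices with two hyperbolic planes, which include the Hermitian groups of degree~$2$.

These results start from a group of finite covolume, so that every discrete extension has finite index. We show that it suffices to start from the subgroup $\Sp(n;\Z)$. This group has infinite covolume in $\SU(n,n;\C)$, it is not Zariski dense, and it does not single out a quadratic field. The field and the Hermitian modular group are forced by discreteness alone.

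The problem is related to a question of Nori, who asked when a Zariski dense discrete group containing a lattice of a smaller Lie group must itself be a lattice. Chatterji and Venkataramana \cite{CV} gave a criterion for superrigidity of such groups, which applies for instance to $\Sp(n;\R)\subseteq\SL_{2n}(\R)$, and they determined the commensurability class in several cases. Danciger, Gu\'eritaud and Kassel \cite{DGK} found counterexamples in higher rank. Our aim is to determine the groups themselves, and not only their commensurability classes.

The discrete subrings $\Oh$ of $\C$ are $\Z$ and the orders in imaginary-quadratic fields. Put
\[
 \Gamma_n(\Oh):=\SU(n,n;\C)\cap\Oh^{2n\times 2n},
\]
where the unitary group is formed with $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, so that $\Gamma_n(\Z)=\Sp(n;\Z)$. We write $\Ical(M)$ for the $\Oh$-module generated by the entries of a complex matrix $M$, $\Pic(\Oh)[n]$ for the $n$-torsion of the Picard group, and $\Ccal_n$ for the cyclic group of order $n$.

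\begin{theorem}\label{T1}
Let $n\geq 2$.
\begin{enumerate}
\item[a)] For every discrete subring $\Oh$ of $\C$ the normalizer of\/ $\Gamma_n(\Oh)$ in $\SU(n,n;\C)$ is
\[
 \Delta_n^*(\Oh)=\{M\in\SU(n,n;\C);\;\Ical(M)^n=\Oh\},
\]
and $\Delta_n^*(\Oh)/\Gamma_n(\Oh)\cong\Ccal_n\times\Pic(\Oh)[n]$.
\item[b)] A subgroup $\Delta$ of\/ $\SU(n,n;\C)$ containing $\Sp(n;\Z)$ is discrete if and only if
\[
 \Gamma_n(\Oh)\subseteq\Delta\subseteq\Delta_n^*(\Oh)
\]
for a discrete subring $\Oh$ of $\C$. This ring is uniquely determined by $\Delta$.
\item[c)] The maximal discrete extensions of\/ $\Sp(n;\Z)$ in $\SU(n,n;\C)$ are exactly the groups $\Delta_n^*(\Oh_K)=\Delta^*_{n,K}$, one for each imaginary-quadratic field $K$. If $\Oh\neq\Z$ in b), then $\Delta$ lies in only one of them.
\end{enumerate}
\end{theorem}

The maximality statement of \cite{KRW} is the case in which $\Delta$ is assumed to contain $\Gamma_n(\Oh_K)$.

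For the maximal groups one can also drop the hypothesis that $\Delta$ is unitary. Let $k\subseteq\C$ be an imaginary-quadratic field and $0\neq\delta\in\C$ with $\delta^2\in k$. Let $\Oh_L$ be the maximal order of the quadratic $k$-algebra
\[
 L=\{(a+b\delta,\,a-b\delta);\;a,b\in k\}\subseteq\C\times\C,
\]
and define
\[
 \Delta_n^*(k,\delta):=\bigl\{M\in\SL_{2n}(\C);\;\bigl(M,\,J^{-1}(M^{tr})^{-1}J\bigr)\text{ normalizes }\Oh_L^{2n\times2n}\bigr\}.
\]
This is the extended Hermitian modular group of $L$ over $k$. For $\delta=1$ it is the normalizer of $\SL_{2n}(\Oh_k)$.

\begin{theorem}\label{T2}
Let $n\geq2$. Every discrete subgroup of\/ $\SL_{2n}(\C)$ containing $\Sp(n;\Z)$ lies in one of the groups $\Delta_n^*(k,\delta)$. These groups are maximal discrete, and they correspond bijectively to the pairs $(k,k\delta)$. The maximal discrete extensions of\/ $\Gamma_n(\Oh_K)$ in $\SL_{2n}(\C)$ are the groups $\Delta_n^*(k,\sqrt{d_K})$, one for each imaginary-quadratic field $k$.
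\end{theorem}

We work throughout with the ring of integers of an arbitrary number field in place of $\Z$. The general statements are Theorems~\ref{T3}, \ref{T4} and~\ref{T5}. In particular they give the maximal discrete extension and the factor group for the Hermitian modular group of every quadratic extension of number fields.

Our substitute for finite covolume is Shimizu's inequality \cite{Sh}, applied to conjugates of symplectic transvections. The use of a level and the form of Theorem~\ref{T1}\,b) are modelled on the sandwich theorems for overgroups of elementary groups over rings (cf.~\cite{VP}, \cite{St}, \cite{BS}). Passing from a group to the ring which it spans is classical in questions of maximality (cf.~\cite{Al}), and the invariant $\Ical(M)$ is adapted from \cite{KRW}.

\section{Preliminaries}

Let $n\geq 2$, and let $F$ be a number field with ring of integers $\oh$ and $r$ archimedean places. We choose one embedding for each place, so that
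\[
 F\subseteq F_\infty:=F\otimes_\Q\R\subseteq\C^r.
\]
Let $\A$ be a finite product of copies of $\R$ and $\C$ with an $\R$-algebra involution $\alpha\mapsto\ov\alpha$, whose fixed ring $\A^+$ contains $F_\infty$. Put $\Tr\alpha=\alpha+\ov\alpha$ and $\Nm\alpha=\alpha\ov\alpha$, and let $\|\alpha\|$ be the largest absolute value of a component. We call $\A$ \emph{quadratic} if
\[
 \A=F_\infty\oplus F_\infty\rho,\qquad\ov\rho=-\rho,\qquad\rho^2\in F_\infty^*.
\]
The main example is $\A=K\otimes_\Q\R$ for a quadratic extension $K$ of $F$. Theorem~\ref{T1} is the case $F=\Q$, $\A=\C$.

On $\A^{2n}$ we use the form $\langle x,y\rangle=\ov x^{tr}Jy$ and the standard basis $e_1,\ldots,e_n,f_1,\ldots,f_n$, for which $\langle e_i,f_i\rangle=1$. Let
\[
 \SU(n,n;\A):=\{M\in\SL_{2n}(\A);\;\ov M^{tr}JM=J\}.
\]
For quadratic $\A$ this is a product of $r$ factors $\SU(n,n;\C)$, $\SL_{2n}(\R)$ or $\SL_{2n}(\C)$. If $u,v$ are isotropic and orthogonal to each other and $t\in\A^+$, it contains the transformations
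\[
 T(u,t):x\mapsto x+tu\langle u,x\rangle,\qquad
 E(u,v):x\mapsto x+u\langle v,x\rangle+v\langle u,x\rangle.
\]
Three elementary facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] A discrete $\oh$-module $\af$ in $\A$ or $\C^r$ is finitely generated, and $\af\otimes_\Z\R$ embeds into that algebra. So elements of $\af$ which are independent over $F$ are independent over $F_\infty$. In $\C^r$ and in a quadratic $\A$ the rank of $\af$ is therefore at most~$2$, and in $\C^r$ all non-zero elements of $\af$ are units of $\C^r$.
\item[(F2)] An additive subgroup of $\A$ which generates the unit ideal contains a unit. Indeed, the maximal ideals are finitely many real subspaces, none of which contains it.
\item[(F3)] Every matrix unit is, up to sign, a product of five matrices $vv^{tr}J=T(v,1)-I$ with $v\in\Z^{2n}$. Indeed, two factors with $v=e_i,f_i$ give the diagonal matrix units, and $v=(1,\ldots,1)^{tr}$ gives a matrix with all entries $\pm1$. Hence a subring of $\A^{2n\times2n}$ containing these $T(v,1)$ has the form $R^{2n\times2n}$ for a ring $R$. This also holds for $n=1$.
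\end{enumerate}

An \emph{order} is a discrete subring $\Oh$ of $\A$ with $\ov\Oh=\Oh$ and $\Oh\cap\A^+=\oh$. We allow $\Oh=\oh$. The attached Hermitian modular group is
\[
 \Gamma_n(\Oh):=\SU(n,n;\A)\cap\Oh^{2n\times2n}\supseteq\Sp(n;\oh).
\]
If $\A$ is quadratic, every discrete subring $\Oh\supseteq\oh$ is an order. To see this, note that $\Oh\cap F=\oh$ and let $\omega\in\Oh\setminus F$. By (F1) the elements $1,\omega$ form a basis of $K=F\Oh$ over $F$ and of $\A$ over $F_\infty$. Thus $K\cap F_\infty=F$, and $\omega^2=(\Tr\omega)\omega-\Nm\omega\in K$ shows $\Tr\omega\in F$. As $\Tr\omega$ is integral, we get $\ov\omega\in\Oh$.

The first lemma is a form of Shimizu's inequality \cite{Sh}, with the usual proof.

\begin{lemma}\label{L1}
Let $R$ be a finite product of copies of $\R$ and $\C$, and let $\Delta\subseteq\GL_{2n}(R)$ be discrete. Let $X$ and $Y$ be matrices of trace $0$, each the product of a column and a row, with $I+X,\,I+Y\in\Delta$. Then $\tau=\tr(XY)$ satisfies $\tau=0$ or $\|\tau\|\geq1$.
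\end{lemma}

\begin{proof}
Put $Y_0=Y$, $Y_{j+1}=(I+Y_j)X(I-Y_j)$ and $\tau_j=\tr(XY_j)$. Then $I+Y_j\in\Delta$. From $XY_jX=\tau_jX$ and $Y_jXY_j=\tau_jY_j$ we obtain
\begin{gather*}
 Y_{j+1}X=-\tau_j(X+Y_jX),\qquad XY_{j+1}=\tau_j(X-XY_j),\\
 Y_{j+1}=X+Y_jX-XY_j-\tau_jY_j,\qquad\tau_{j+1}=-\tau_j^2.
\end{gather*}
If $\|\tau\|<1$, then $\tau_j$, $Y_jX$ and $XY_j$ tend to $0$, and so $Y_j\to X$. Discreteness gives $Y_j=X$ for large $j$. Hence $\tau_j=0$ and $\tau=0$.
\end{proof}

\subsection{Reduction of isotropic vectors}

In this subsection $\A$ is quadratic. Let $V$ be the $\A$-span of the $e_i,f_i$ with $i\geq2$. The $\oh$-module generated by the entries of $u\in\A^{2n}$ is
\[
 \af(u)=\{\langle w,u\rangle;\;w\in\oh^{2n}\}.
\]
It does not change under $\Sp(n;\oh)$. Given $0\neq y\in F^{2n}$, we put $\bfr=\af(y)$ and choose $y'$ with
\begin{equation}\label{E1}
 y'\in\bfr^{-1}\oh^{2n},\qquad\langle y,y'\rangle=1,\qquad y'\in V\text{ if }y\in V.
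\end{equation}
Then $\bfr^{-1}y\oplus\bfr y'$ is an orthogonal summand of $\oh^{2n}$. It is free by Steinitz' theorem, so it has a symplectic basis, and by induction so does its complement. Hence $\Sp(n;\oh)$ moves $y$ into $V$, and it moves $y$ to $e_1$ if $\af(y)=\oh$.

\begin{lemma}\label{L2}
Let $0\neq u\in\A^{2n}$ be isotropic and let $\af(u)$ be discrete. Then the $\Sp(n;\oh)$-orbit of $u$ contains a vector
\[
 \alpha e_1+\beta y,\qquad\alpha,\beta\in\A,\quad 0\neq y\in V\cap F^{2n}.
\]
\end{lemma}

\begin{proof}
If $\af(u)$ has rank $1$, then $u=\beta y$ with $y\in F^{2n}$, and we move $y$ into $V$. Otherwise $\af(u)=\oh\alpha\oplus\mathfrak d\beta$ for a fractional ideal $\mathfrak d$ and an $F_\infty$-basis $\alpha,\beta$ of $\A$. Thus $u=\alpha x+\beta y$ with independent $x,y\in F^{2n}$ and $\af(x)=\oh$. We may assume $x=e_1$. Now
\[
 0=\langle u,u\rangle=(\ov\alpha\beta-\alpha\ov\beta)\langle e_1,y\rangle
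\]
shows that the $f_1$-coordinate of $y$ vanishes. Its $e_1$-coordinate can be absorbed into $\alpha$.
\end{proof}

Let $\Hcal$ be the Heisenberg group of all $h\in\SU(n,n;\A)$ with $he_1=e_1$ and $hx\in x+\A e_1$ for $x\in V$. Define $z(h)\in V$ by $hf_1\in f_1+z(h)+\A e_1$. Then $z:\Hcal\to V$ is a homomorphism with kernel $T(e_1,F_\infty)$, and $z(E(e_1,x))=x$ for isotropic $x\in V$.

If $\Delta$ is a subgroup of $\SU(n,n;\A)$ containing $\Sp(n;\oh)$, then $z(\Delta\cap\Hcal)$ is stable under $\Sp(n-1;\oh)$, and by (F3) under all matrices over $\oh$. So it consists of all vectors in $V$ with entries in a certain $\oh$-module $\Lcal\supseteq\oh$, which we call the \emph{level} of $\Delta$.

For maximal orders in imaginary-quadratic fields the next lemma follows from Klingen's theorem on generators \cite{Kl}.

\begin{lemma}\label{L3}
For every order $\Oh$ the group $\Gamma_n(\Oh)$ is generated by $\Sp(n;\oh)$ and the matrices $E(e_1,\xi e_2)$, $\xi\in\Oh$.
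\end{lemma}

\begin{proof}
The group $\Gamma$ generated by these matrices has level $\Oh$. Hence it contains $\Gamma_n(\Oh)\cap\Hcal$ and its conjugate under $J$. We first observe:
\begin{equation}\label{E2}
 x\in\Oh^{2n}\text{ isotropic},\ \langle e_1,x\rangle=1\quad\Longrightarrow\quad hx=f_1\text{ for some }h\in\Gamma\cap\Hcal.
\end{equation}
Indeed, after removing the $V$-component of $x$ we are left with an isotropic vector $f_1+\zeta e_1$. Then $\zeta\in\Oh\cap\A^+=\oh$, and we apply $T(e_1,-\zeta)$.

Let $M\in\Gamma_n(\Oh)$, and choose $u\in\Gamma Me_1$ such that $\af(u)\subseteq\Oh$ is maximal. By Lemma~\ref{L2} we may assume $u=\alpha e_1+\beta y$, so that $\af(u)=\oh\alpha+\bfr\beta$ in the notation of \eqref{E1}. For $\xi\in\bfr\Oh$ the matrix $E(f_1,\xi y')$ lies in $\Gamma$ and maps $u$ to
\[
 u'=\alpha e_1-\ov\xi\beta f_1+\beta y-\xi\alpha y'.
\]
Pairing with $f_1$, $e_1$, $\bfr y'$ and $\bfr^{-1}y$ shows that $\af(u')$ contains $\alpha$, $\ov\xi\beta$, $\bfr\beta$ and $\bfr^{-1}\xi\alpha$. By maximality $\af(u')=\af(u)$ for all $\xi$. Therefore $\af(u)=\Oh\af(u)$, and this ideal is $\Oh$ since $u$ is a column of an invertible matrix.

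So $\langle w,u\rangle=1$ for some $w\in\oh^{2n}$. From $\af(w)\Oh=\Oh$ we get $\af(w)=\oh$, and we may assume $w=e_1$. By \eqref{E2} the group $\Gamma$ moves $u$ to $f_1$, and then to $e_1$. Thus we may assume $Me_1=e_1$, and by \eqref{E2} also $Mf_1=f_1$. Now $M$ lies in the copy of $\Gamma_{n-1}(\Oh)$ acting on $V$. For $n=2$ this group is $\SL_2(\oh)$. For $n>2$ we use induction, since its generators are conjugate under $\Sp(n;\Z)$ to generators of $\Gamma$.
\end{proof}

\section{The normalizer}

In this section $\A$ need not be quadratic. For an order $\Oh$ we define
\begin{equation}\label{E3}
 \Delta_n^*(\Oh):=\{M\in\SU(n,n;\A);\;x\ov y\in\Oh\text{ for all entries }x,y\text{ of }M\}.
\end{equation}
Since $E(e_1,\xi e_2)$ has the entries $1$ and $\xi$, we have
\begin{equation}\label{E4}
 \Gamma_n(\Oh)\subseteq\Delta_n^*(\Oh')\iff\Oh\subseteq\Oh'\iff\Delta_n^*(\Oh)\subseteq\Delta_n^*(\Oh'),
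\end{equation}
even if the two orders belong to different ground fields.

An $\Oh$-module $\Af\subseteq\A$ is \emph{invertible} if its product with a suitable $\Oh$-module is $\Oh$. By (F2) these are the multiples of invertible ideals by units of $\A$. They form an extension of $\Pic(\Oh)$ by $\A^*/\Oh^*$. We consider the subgroup
\[
 \Pcal_n(\Oh):=\{\Af;\;\Af\ov\Af=\Oh,\ \Af^n=\cf\Oh\text{ for an $\oh$-module }\cf\subseteq\A^+\}.
\]
Here $\cf^2\Oh=\Oh$, and hence $\cf^2=\oh$. As before $\Ical(M)$ is the $\Oh$-module generated by the entries of $M$.

\begin{theorem}\label{T3}
Let $\Oh$ be an order in $\A$.
\begin{enumerate}
\item[a)] $\Delta_n^*(\Oh)$ is the normalizer in $\SU(n,n;\A)$ both of\/ $\Gamma_n(\Oh)$ and of\/ $\Oh^{2n\times2n}$.
\item[b)] The map $M\mapsto\Ical(M)$ induces an isomorphism $\Delta_n^*(\Oh)/\Gamma_n(\Oh)\cong\Pcal_n(\Oh)$. This group is finite, so $\Delta_n^*(\Oh)$ is discrete.
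\end{enumerate}
\end{theorem}

\begin{proof}
a) By (F3) the group $\Gamma_n(\Oh)$ spans $\Oh^{2n\times2n}$, so the two normalizers agree. As $M^{-1}=J^{-1}\ov M^{tr}J$, the entries of the conjugates of the matrix units under $M$ are, up to sign, the products in \eqref{E3}. The same holds for $M^{-1}$.

b) Let $M\in\Delta_n^*(\Oh)$ and $\Af=\Ical(M)$. Then $\Af\ov\Af=\Oh$ because of $MM^{-1}=I$, and therefore $M\Oh^{2n}=\Af\Oh^{2n}$. So $\Ical$ is a homomorphism with kernel $\Gamma_n(\Oh)$.

Next we show $\Af\in\Pcal_n(\Oh)$. Both $\Af^{2n}$ and its inverse $\ov\Af^{2n}$ contain $\det M=1$. Thus $\Af^{2n}=\Oh$, and $\Cf:=\Af^n$ satisfies $\ov\Cf=\Cf$. Put $\cf=\Cf\cap\A^+$. It suffices to prove $\cf\not\subseteq\Pf\Cf$ for each maximal ideal $\Pf$ of $\Oh$. If $\ov\Pf\neq\Pf$, take $x\in\ov\Pf\Cf\setminus\Pf\Cf$. Then $x+\ov x\in\cf\setminus\Pf\Cf$.

If $\ov\Pf=\Pf$, take $\lambda\in\ov\Af$ with $\lambda\Af\not\subseteq\Pf$. Then $\lambda M$ is integral and invertible modulo $\Pf$. Over $\Oh/\Pf$ its first $n$ columns span a totally isotropic space $Y$ of dimension $n$. Let $U$ be the span of $f_1,\ldots,f_n$ over this field, and choose $S$ such that the $f_i$, $i\in S$, span a complement of $Y\cap U$ in $U$. Let $U'$ be spanned by these $f_i$ and by the $e_i$, $i\notin S$. A vector in $Y\cap U'$ is orthogonal to $U$, so it lies in $Y\cap U\cap U'=0$. Choose $\gamma\in\Sp(n;\Z)$ with $\gamma U'=U$, and let $A$ be the upper left block of $\gamma M$. Then $\lambda A$ is invertible modulo $\Pf$, which means $\det A\in\Cf\setminus\Pf\Cf$. The lower right block of $(\gamma M)^{-1}$ is $\ov A^{tr}$. Jacobi's identity for complementary minors gives $\det A=\ov{\det A}$ (cf.~\cite[Lemma~1]{KRW}), hence $\det A\in\cf$.

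Conversely let $\Af\in\Pcal_n(\Oh)$ with $\Af^n=\cf\Oh$. Finitely generated projective modules over a one-dimensional Noetherian ring are classified by rank and determinant \cite[Proposition~I.3.4]{We}. Applying this to $\Oh$ and $\oh$ and adjusting by units, we find $A\in\SL_n(\A)$ and $B\in\SL_2(\A^+)$ with
\[
 A(\Oh^{n-1}\oplus\cf\Oh)=\Af\oplus\cdots\oplus\Af,\qquad B\oh^2=\cf\oplus\cf.
\]
The two modules in the first equation are self-dual for the form $\ov x^{tr}y$, so this equation also holds for $D=(\ov A^{tr})^{-1}$. Let $\widetilde B$ act as $B$ on the span of $e_n,f_n$ and fix the other basis vectors. Then $M=\left(\begin{smallmatrix}A&0\\0&D\end{smallmatrix}\right)\widetilde B\in\SU(n,n;\A)$ maps $\Oh^{2n}$ onto $\Af\Oh^{2n}$. Thus $\Ical(M)=\Af$ and $M\in\Delta_n^*(\Oh)$.

Finally $\Pcal_n(\Oh)$ has exponent dividing $2n$, the group $\Pic(\Oh)$ is finite, and the $2n$-torsion of $\A^*/\Oh^*$ is finite because $\Oh^*$ is finitely generated.
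\end{proof}

\begin{corollary}\label{C1}
Let $F$ be totally real of narrow class number $1$, and let $\A=\C^r$ with complex conjugation. Then every order $\Oh$ satisfies
\[
 \Delta_n^*(\Oh)/\Gamma_n(\Oh)\cong\Ccal_{2n}^{\,r-1}\times\Ccal_n\times\Pic(\Oh)[n].
\]
\end{corollary}

\begin{proof}
For an invertible ideal $\Af$ the product $\Af\ov\Af$ is generated by an ideal of $\oh$, hence by a totally positive number. Moreover the totally positive units of $\oh$ are squares. So every class contains a module with $\Af\ov\Af=\Oh$, which is unique up to a factor $\lambda$ with $\Nm\lambda=1$. These modules form an extension of $\Pic(\Oh)$ by a compact torus of dimension $r$. It splits, since the torus is divisible. The modules $\cf\Oh$ with $\cf^2=\oh$ are the $\varepsilon\Oh$, $\varepsilon\in\{\pm1\}^r$. They form a subgroup $\Ccal_2^{\,r-1}$ of the torus, and $\Pcal_n(\Oh)$ is its preimage under the $n$-th power map.
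\end{proof}

\section{Discrete subgroups of unitary groups}

Let $\A$ be quadratic. In the next two lemmas $\Delta$ is a discrete subgroup of $\SU(n,n;\A)$ containing $\Sp(n;\oh)$.

\begin{lemma}\label{L4}
If $u=Mv$ with $M\in\Delta$ and $0\neq v\in\Z^{2n}$, then $\af(u)$ is discrete.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L1} to $T(u,1)=MT(v,1)M^{-1}$ and $T(w,t)$, where $w\in\oh^{2n}$. This gives
\begin{equation}\label{E5}
 t\Nm\alpha=0\quad\text{or}\quad\|t\Nm\alpha\|\geq1\qquad\text{for all }\alpha\in\af(u),\ t\in\oh.
\end{equation}
For $\A=\C$ we are done. In general assume $0\neq\alpha_j\to0$ in $\af(u)$. We may assume $\Nm\alpha_j=0$ by \eqref{E5}. By (F2) there is a unit $\beta$ of $\A$ in $\af(u)$. The elements $\sigma_j=\Tr(\alpha_j\ov\beta)$ tend to $0$, and they are non-zero since otherwise $(\alpha_j\ov\beta)^2=0$. After passing to a subsequence we have $\sigma_jF_\infty=\eta F_\infty$ for a fixed idempotent $\eta\neq0$. Choose $s_j\in F_\infty$ with $s_j\sigma_j=-\eta\Nm\beta$, and $t_j\in\oh$ at bounded distance from $s_j$. Replacing $t_j$ by $t_j+1$ if necessary, we obtain
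\[
 0\neq\Nm(\beta+t_j\alpha_j)=\Nm\beta+t_j\sigma_j\longrightarrow x:=(1-\eta)\Nm\beta.
\]
As $x$ is not a unit, (F1) provides $0\neq t\in\oh$ with $\|tx\|<1$. This contradicts \eqref{E5} for large~$j$.
\end{proof}

\begin{lemma}\label{L5}
Let $0\neq y\in V\cap F^{2n}$, $\bfr=\af(y)$, $a,b\in F_\infty$ and $\xi\in\A$. Suppose that
\[
 h=T(e_1,a)\,T(y,b)\,E(e_1,\xi y)\in\Delta.
\]
Then $a\in\oh$, $b\bfr^2\subseteq\oh$ and $\bfr\Tr\xi\subseteq\oh$. In particular $E(e_1,\xi y)\in\Delta$.
\end{lemma}

\begin{proof}
We first show that every $I+X\in\Delta\cap\Sp(n;F_\infty)$ with $X^2=0$ is integral. Since $\Sp(n;\oh)$ is a lattice in $\Sp(n;F_\infty)$ (cf.~\cite{Bo}), it has finite index in this intersection. So some power $I+jX$ is integral, and $X$ has entries in $F$. The ring spanned by $\Delta\cap\Sp(n;F)$ is a finitely generated $\Z$-module. By (F3) it equals $R^{2n\times2n}$ for a ring $\oh\subseteq R\subseteq F$, and $R=\oh$ follows.

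Choose $y'$ as in \eqref{E1}. For $c\in\bfr^{-1}$ the matrix $\gamma=E(f_1,-cy)\in\Sp(n;\oh)$ fixes $y$ and maps $e_1$ to $e_1+cy$. Hence
\[
 \gamma h\gamma^{-1}h^{-1}=E(e_1,acy)\,T(y,ac^2+c\Tr\xi).
\]
This matrix is integral by the first paragraph, and it maps $f_1$ to $f_1+acy$. Thus $a\in\oh$. For $c\in\bfr$ the matrix $\gamma=E(e_1,-cy')\in\Sp(n;\oh)$ fixes $e_1$ and maps $y$ to $y+ce_1$. Now
\[
 \gamma h\gamma^{-1}h^{-1}=E(e_1,bcy)\,T(e_1,bc^2+c\Tr\xi)
\]
is integral and maps $f_1$ to $f_1+bcy+(bc^2+c\Tr\xi)e_1$. This gives the other two inclusions. So the first two factors of $h$ lie in $\Sp(n;\oh)$.
\end{proof}

These lemmas lead to the classification.

\begin{theorem}\label{T4}
Let $F$ be any number field, $\A$ quadratic and $n\geq2$.
\begin{enumerate}
\item[a)] A subgroup $\Delta$ of\/ $\SU(n,n;\A)$ containing $\Sp(n;\oh)$ is discrete if and only if\/ $\Gamma_n(\Oh)\subseteq\Delta\subseteq\Delta_n^*(\Oh)$ for an order $\Oh$. This order is unique.
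\item[b)] The maximal discrete extensions of\/ $\Sp(n;\oh)$ in $\SU(n,n;\A)$ are the groups $\Delta_n^*(\Oh_K)$, where $K$ runs through the $F$-subalgebras of $\A$ with $K\otimes_\Q\R=\A$ and $\Oh_K$ is the maximal order of $K$. If $\Oh\neq\oh$ in a), then $\Delta$ lies only in the group with $K=F\Oh$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The condition is sufficient by Theorem~\ref{T3}, and uniqueness follows from \eqref{E4}. Now let $\Delta$ be discrete of level $\Lcal$. For $\xi\in\Lcal$ there is $a\in F_\infty$ with $T(e_1,a)E(e_1,\xi e_2)\in\Delta$. Lemma~\ref{L5} therefore shows
\begin{equation}\label{E6}
 \Lcal=\{\xi\in\A;\;E(e_1,\xi e_2)\in\Delta\},
\end{equation}
so $\Lcal$ is discrete. We claim that
\[
 \Oh:=\{\xi\in\Lcal;\;\Tr\xi\in\oh,\ \Nm\xi\in\oh\}
\]
is an order. If $\Oh\subseteq F$, then $\Oh=\oh$. Otherwise take $\omega\in\Oh\setminus F$. By (F1) the algebra $K=F+F\omega$ contains $\Lcal$ and satisfies $K\otimes_\Q\R=\A$. So $\Oh=\Lcal\cap\Oh_K$ is an $\oh$-module between $\oh$ and $\Oh_K$. As $\Oh_K/\oh$ is projective of rank $1$, we have $\Oh=\oh+\mathfrak f\Oh_K$ for an ideal $\mathfrak f$ of $\oh$. This proves the claim. By \eqref{E6} and Lemma~\ref{L3} we get $\Gamma_n(\Oh)\subseteq\Delta$.

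Let $M\in\Delta$, $0\neq v\in\Z^{2n}$ and $u=Mv$. We show $T(u,1)\in\Gamma_n(\Oh)$. By Lemmas~\ref{L4} and~\ref{L2} we may assume $u=\alpha e_1+\beta y$. Then
\[
 T(u,1)=T(e_1,\Nm\alpha)\,T(y,\Nm\beta)\,E(e_1,\xi y),\qquad\xi=\ov\alpha\beta.
\]
By Lemma~\ref{L5} the first two factors lie in $\Sp(n;\oh)$ and the third lies in $\Delta$, so that $\bfr\xi\subseteq\Lcal$. For $c\in\bfr$ the same lemma gives $\Tr(c\xi)\in\oh$ and $\Nm(c\xi)=\Nm\alpha\cdot c^2\Nm\beta\in\oh$. Hence $\bfr\xi\subseteq\Oh$, as required.

Thus $M$ conjugates every $vv^{tr}J$, and by (F3) every matrix unit, into $\Oh^{2n\times2n}$. This means $M\in\Delta_n^*(\Oh)$.

b) An order $\Oh\neq\oh$ lies in exactly one $\Oh_K$, namely for $K=F\Oh$. The order $\oh$ lies in all of them, and there is at least one, because $\rho$ can be rescaled so that $\rho^2\in F$. Now apply a) and \eqref{E4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
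Take $F=\Q$ and $\A=\C$. Then $\cf^2=\Z$ forces $\cf=\Z$, so the matrices in \eqref{E3} satisfy $\Ical(M)^n=\Oh$ by Theorem~\ref{T3}. Conversely let $\Ical(M)^n=\Oh$. Then $\Ical(M)$ is invertible, so $\Ical(M)\ov{\Ical(M)}=a\Oh$ for a real $a>0$, and $a^n\Oh=\Oh$ gives $a=1$. Thus the two descriptions of $\Delta_n^*(\Oh)$ agree. The remaining assertions are contained in Theorem~\ref{T3}, Corollary~\ref{C1} and Theorem~\ref{T4}.
\end{proof}

Together with \eqref{E3} and \eqref{E4} the theorem yields a test for discreteness.

\begin{corollary}\label{C2}
Let $M\in\SU(n,n;\C)$, $n\geq2$, and let $\Oh$ be the ring generated by the products $x\ov y$, where $x,y$ are entries of $M$. The group generated by $\Sp(n;\Z)$ and $M$ is discrete if and only if $\Oh$ is $\Z$ or an imaginary-quadratic order. In this case it contains $\Gamma_n(\Oh)$ as a normal subgroup of index dividing $n$.
\end{corollary}

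\section{Discrete subgroups of special linear groups}

Now let $\Delta$ be a discrete subgroup of $\SL_{2n}(\C^r)=\SL_{2n}(\C)^r$ containing $\Sp(n;\oh)$. We first attach a field to $\Delta$. Write $W=F^{2n}$ and $v^\vee=v^{tr}J$, and put
\[
 \Ncal:=\{X\in(\C^r)^{2n\times2n};\;X^2=0,\ I+j\oh X\subseteq\Delta\text{ for some }j\in\N\}.
\]
This set is stable under multiplication by $F$ and under conjugation by $\Delta$. If $X,Y\in\Ncal$ and $XY=YX=0$, then $X+Y\in\Ncal$. Given a basis $v_1,v_2$ of a totally isotropic plane $P\subseteq W$ and a $2\times2$ matrix $B=(b_{ij})$ over $\C^r$, we set
\[
 \nu(B):=\sum_{i,j}b_{ij}\,v_iv_j^\vee.
\]

\begin{lemma}\label{L6}
There is a number field $F\subseteq k\subseteq\C^r$, whose ring of integers $\oh_k$ is discrete, such that the following holds for every $P$. If $B$ is symmetric with entries in $k$, then $\nu(B)\in\Ncal$. If $B$ is arbitrary and $\nu(B)\in\Ncal$, then $B+B^{tr}$ has entries in $k$.
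\end{lemma}

\begin{proof}
The matrices $B$ with $\nu(B)\in\Ncal$ form a vector space over $F$. For a suitable $j\in\N$ the stabilizer of $P$ in $\Sp(n;\oh)$ induces the maps $B\mapsto UBU^{tr}$ with $U=\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$. Under these maps the symmetric and the alternating matrices over $F$ are absolutely irreducible and not isomorphic. By the density theorem our space is therefore the direct sum of a space of alternating matrices and the space of all symmetric matrices with entries in some $F$-subspace $k\supseteq F$ of $\C^r$. For every $0\neq v\in P$ we have
\[
 k=\{t\in\C^r;\;tvv^\vee\in\Ncal\}.
\]
For any two non-zero vectors in $W$ there is a third one which spans a totally isotropic plane with each of them. So $k$ does not depend on $P$.

The commutator of $I+s(e_1e_2^\vee+e_2e_1^\vee)$ and $I+t(e_1f_2^\vee+f_2e_1^\vee)$ is $I+2st\,e_1e_1^\vee$. Hence $k$ is a ring. It is spanned over $\Q$ by the discrete $\oh$-module $\{t;\;I+t\oh e_1e_1^\vee\subseteq\Delta\}$. By (F1) it is a domain of finite dimension over $\Q$, and $\oh_k$ is discrete.
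\end{proof}

\begin{lemma}\label{L7}
Let $X=u\phi\in\Ncal$ be the product of a column $u$ and a row $\phi$ with $\phi u=0$. Then $q(v):=v^\vee Xv$ lies in $k$ for all $v\in W$.
\end{lemma}

\begin{proof}
We may assume $I+X\in\Delta$. If $I+S\in\Delta$ and $S^2=0$, then the product of $X$ and $(I+S)X(I-S)$ has trace $-(\phi Su)^2$. So Lemma~\ref{L1} gives $\phi Su=0$ or $\|\phi Su\|\geq1$. In view of (F1) this has two consequences.

First, for every $P$ there is a symmetric $B\neq0$ over $F$ with $\phi\nu(B)u=0$, because the symmetric matrices have dimension $3$. Second, every value $q(v)=(v^\vee u)(\phi v)$ is zero or a unit. Looking at one component we see that the zeros of $q$ in $W$ form a union $Z_1\cup Z_2$ of two subspaces.

(i) Suppose that $q$ does not vanish on any hyperplane of $W$, so that both $Z_i$ have codimension at least $2$. Let $v_1\in W$ lie outside $Z_1\cup Z_2$, and outside $Z_i^\perp$ whenever $Z_i\neq0$. Then neither $Z_i+Fv_1$ contains $v_1^\perp$. Choosing $v_2\in v_1^\perp$ outside these two spaces, we get a totally isotropic plane $P$ on which $q$ has no non-trivial zero.

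Take $B$ as above and $S=\nu(B)$. Then $B$ is invertible, for otherwise $S$ would be a multiple of $vv^\vee$ with $0\neq v\in P$, and $q(v)=0$. After scaling we have $I+S\in\Delta$. The matrices $X_j=(I+jS)X(I-jS)\in\Ncal$ satisfy $X_iX_j=0$, because $\phi u=\phi Su=0$. Hence $\Ncal$ contains
\[
 2X_0-X_1-X_{-1}=2SXS=2\nu(BCB),\qquad C=(v_i^\vee Xv_j)_{i,j}.
\]
By Lemma~\ref{L6} the matrix $B(C+C^{tr})B$ has entries in $k$. So does $C+C^{tr}$, and $q(v_1)\in k$ follows. We have excluded only finitely many proper subspaces for $v_1$. Thus the matrices $v_1v_1^{tr}$ span all symmetric matrices over $F$, and $q(W)\subseteq k$.

(ii) In general assume $\theta=q(w)\notin k$ for some $w\in W$. For $j\in\N$ the matrix $(I+jX)ww^\vee(I-jX)$ satisfies the hypothesis of the lemma. Its quadratic form is
\[
 q_j(v)=-(v^\vee w+j\,v^\vee Xw)(v^\vee w+j\,w^\vee Xv).
\]
Both factors take the value $j\theta\neq0$ at $w$. Suppose that $q_j$ vanishes on the kernel of a linear form $\lambda_j:W\to F$, which we normalize by $\lambda_j(w)=1$. In each of the $r$ components one of the two factors then vanishes on this kernel, so it equals $j\theta\lambda_j(v)$. If this happens for infinitely many $j$, there are $i\neq j$ for which the same factor is selected in every component. Subtraction gives
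\[
 \bigl(\tfrac1i-\tfrac1j\bigr)v^\vee w=\theta\,\bigl(\lambda_i(v)-\lambda_j(v)\bigr)\qquad\text{for all }v\in W,
\]
and thus $\theta\in F$, which is false.

So (i) shows $q_j(W)\subseteq k$ for almost all $j$. The coefficient of $j$ in $q_j(v)$ then lies in $k$. This gives $v^\vee Xw+w^\vee Xv\in k$ whenever $v^\vee w\neq0$, and by linearity for all $v\in W$. Taking $v=w$ yields the contradiction $2\theta\in k$.
\end{proof}

From now on let $\A=\C^r\times\C^r$, where the involution exchanges the two factors and $\A^+=\C^r$ is the diagonal. We identify $\SL_{2n}(\C^r)$ with $\SU(n,n;\A)$ via
\begin{equation}\label{E7}
 M\mapsto\bigl(M,\,J^{-1}(M^{tr})^{-1}J\bigr).
\end{equation}
Call a number field $F\subseteq k\subseteq\C^r$ \emph{admissible} if it is maximal among those with discrete ring of integers. By (F1) the admissible fields are the totally imaginary quadratic extensions of $F$ in $\C^r$ if $F$ is totally real. Otherwise $F$ is the only admissible field.

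\begin{theorem}\label{T5}
Let $F$ be any number field and $n\geq2$. Let $L$ run through the algebras
\[
 L=k+k\cdot(\delta,-\delta)\subseteq\A,\qquad k\text{ admissible},\quad\delta\in\C^r,\quad\delta^2\in k^*.
\]
Then the groups $\Delta_n^*(\Oh_L)$ are mutually distinct maximal discrete subgroups of\/ $\SL_{2n}(\C)^r$, and every discrete subgroup containing $\Sp(n;\oh)$ lies in one of them. The factor group $\Delta_n^*(\Oh_L)/\Gamma_n(\Oh_L)$ is isomorphic to $\Pcal_n(\Oh_L)$, formed with the ground field $k$.
\end{theorem}

\begin{proof}
Theorem~\ref{T3} for the ground field $k$ gives discreteness and the factor group. By \eqref{E4} none of these groups contains another. So it remains to show that our group $\Delta$ lies in one of them. Let $k$ be the field of Lemma~\ref{L6}. It suffices to find $L$ of the above shape over this field, since afterwards we may enlarge $k$ to an admissible field.

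\emph{Rationality.} Let
\[
 \Tcal=\{Mvv^\vee M^{-1};\;M\in\Delta,\ v\in\Z^{2n}\}\subseteq\Ncal.
\]
Lemma~\ref{L7} gives $\tr(XY)\in k$ for all $X,Y\in\Tcal$. Write $X=X^++X^-$ with $X^\pm=\frac12(X\mp J^{-1}X^{tr}J)$. This corresponds to a decomposition $\mathfrak{sl}_{2n}(\Q)=\mathfrak s^+\oplus\mathfrak s^-$, which is orthogonal for the trace form. Here $\mathfrak s^+$ is spanned by the $vv^\vee$, so $X^+$ has entries in $k$ for all $X\in\Tcal$. Consequently
\[
 \tr(X^-\gamma Y^-\gamma^{-1})\in k\qquad\text{for all }X,Y\in\Tcal,\ \gamma\in\Sp(n;\Z).
\]
The space $\mathfrak s^-$ is the primitive part of the exterior square, so it is absolutely irreducible under $\Sp(n;\Z)$. By Burnside's theorem we may replace conjugation with $\gamma$ by any endomorphism of $\mathfrak s^-$. Thus the product of any entry of $X^-$ with any entry of $Y^-$ lies in $k$. Let $\delta$ be a non-zero entry of some $X^-$, or $\delta=1$ if there is none. Then $\delta^2\in k^*$, and all $X^-$ have entries in $k\delta$.

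Put $L=k+k\rho$ with $\rho=(\delta,-\delta)$. Under \eqref{E7} the matrix $I+X$ becomes $I+X^++(X^-,-X^-)$. Viewing $\Delta$ in $\SU(n,n;\A)$, we have therefore shown that the matrices
\begin{equation}\label{E8}
 T(u,1),\qquad u=Mv,\quad M\in\Delta,\quad0\neq v\in\Z^{2n},
\end{equation}
have entries in $L$.

\emph{Bounded denominators.} By (F2) there is $w\in\Z^{2n}$ such that $\langle u,w\rangle$ is a unit. The isotropic vector $u\langle u,w\rangle=T(u,1)w-w$ has the form $x+\rho y$ with $x,y\in k^{2n}$, and $2\rho\langle x,y\rangle=0$. So $u$ lies in the $\A$-span of a Lagrangian subspace of $k^{2n}$.

By Lemma~\ref{L6} there is $j\in\N$ such that $\Delta$ contains all root elements of $\Sp(n;\oh_k)$ with parameters in $j\oh_k$. For $n\geq2$ these elements generate a subgroup of finite index in $\Sp(n;\oh_k)$, by a theorem of Tits \cite{Ti} (cf.~also \cite{Rag}). Hence $\Delta\cap\Sp(n;\oh_k)$ has finitely many orbits on the Lagrangian subspaces of $k^{2n}$ (cf.~\cite{Bo}). For the vectors $u$ in the span of a fixed one, all products of the matrices $T(u,1)-I$ vanish. The additive group generated by these matrices is therefore discrete, hence finitely generated. It follows that the entries of all matrices \eqref{E8} lie in $d^{-1}\Oh_L$ for a single $d\in\N$. By (F3) we get
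\begin{equation}\label{E9}
 d^5\,\Ical(M)\,\Ical(M^{-1})\subseteq\Oh_L\qquad\text{for all }M\in\Delta,
\end{equation}
where $\Ical$ is formed over $\Oh_L$.

\emph{Integrality.} Let $\Delta_0\subseteq\SL_{2n}(L)$ be generated by the matrices \eqref{E8}. For $M\in\Delta_0$ the fractional ideal $\Ical(M^{-1})$ satisfies $1\in\Ical(M^{-1})^{2n}$. As $\Oh_L$ is a product of Dedekind rings, this implies $1\in\Ical(M^{-1})$, and \eqref{E9} gives $d^5\Ical(M)\subseteq\Oh_L$. So the ring spanned by $\Delta_0$ is a finitely generated $\Z$-module. By (F3) it equals $R^{2n\times2n}$ for a subring $R$ of $L$, and $R\subseteq\Oh_L$ follows. Thus we may take $d=1$, and \eqref{E9} says $\Delta\subseteq\Delta_n^*(\Oh_L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $F=\Q$ in Theorem~\ref{T5}. We have $\Delta_n^*(k,\delta)=\Delta_n^*(\Oh_L)$ by Theorem~\ref{T3}\,a). On $\SU(n,n;\C)$ the second component in \eqref{E7} is the complex conjugate of $M$. So by \eqref{E4} the group $\Gamma_n(\Oh_K)$ lies in $\Delta_n^*(k,\delta)$ if and only if $(\sqrt{d_K},-\sqrt{d_K})\in L$, that is, $k\delta=k\sqrt{d_K}$.
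\end{proof}

We close with two examples which mark the limits of these results.

\begin{remark}
a) The hypothesis $n\geq2$ in Theorem~\ref{T2} is necessary. By Poincar\'e's polyhedron theorem, $\SL_2(\Z)$ and $\left(\begin{smallmatrix}1&it\\0&1\end{smallmatrix}\right)$ generate a discrete subgroup of $\SL_2(\C)$ for every real $t>2$. For transcendental $t$ it lies in none of the groups $\Delta_1^*(k,\delta)$.

b) Theorem~\ref{T2} lists only the maximal groups, and the literal analogue of Theorem~\ref{T1}\,b) is false in $\SL_{2n}(\C)$. The obstruction comes from form parameters (cf.~\cite{BS}). Let $\Delta$ be the stabilizer in $\Sp(n;\Z[i])$ of the function
\[
 \Z[i]^{2n}\to\Z/2\Z,\qquad x\mapsto\operatorname{Im}\sum_{j=1}^nx_jx_{n+j}\equiv(\operatorname{Re}x)^{tr}J(\operatorname{Im}x)\pmod2.
\]
We regard $i$ as an element of the diagonal $\A^+$. Then $\Delta$ contains $\Sp(n;\Z)$ and $E(e_1,ie_2)$, but not $T(e_1,i)$. If a subring $\Oh=\ov\Oh$ of $\C\times\C$ satisfies $\Delta\subseteq\Delta_n^*(\Oh)$, then $i\in\Oh$, and hence $\Gamma_n(\Oh)\not\subseteq\Delta$.
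\end{remark}

\end{document}
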